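\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,natbib,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}

\title{How Long Can the Princess Hide on an Interval?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher and a hider move in the dark on the interval $[-1,1]$ until they meet. The searcher minimizes the expected meeting time and the hider maximizes it. This is Isaacs' princess and monster game on the simplest network. The best published bounds on its value are $15/11\le V\le 13/9$, and numerical work has suggested that $V\approx 1.37$. We refute this estimate and improve both bounds: $7/5<V<10/7$. The hider gains by randomizing the time at which she stops retreating. We also give an exact variational formula for $V$, and we show that $V$ and $\e$-optimal strategies can be computed to accuracy $\e$ in time polynomial in $1/\e$.
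\end{abstract}

\section{Introduction}

The target of a search often does not want to be found. A guard walks a tunnel looking for an intruder. A ship patrols a channel looking for a submarine. In each case, a player whose movements can be anticipated is at a disadvantage, so both players must randomize.

The standard model of this conflict is the princess and monster game of \citet{Isaacs}. Neither player observes the other, and the payoff is the time until they meet. The game on a circle was solved in the early 1970s. The game on an interval looks easier, because the searcher can start at a random end and sweep to the other. On $[-1,1]$ this guarantees an expected time of $3/2$. But \citet{AFLO08} showed that sweeping is not optimal. They proved that the value $V$ satisfies
\[
 1.3636\ldots=\tfrac{15}{11}\le V\le \tfrac{13}{9}=1.4444\ldots,
\]
and they left its determination open. Their numerical work led to the estimate $V\approx1.37$ \citep{AFLO09}. If that estimate were right, the known hiding strategy would be nearly optimal.

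We show that it is not right. Our main result is that
\[
 \tfrac75<1.40034\le V\le1.42848<\tfrac{10}{7}.
\]
This closes about two thirds of the gap. Both bounds come from explicit strategies, and both proofs can be checked by hand.

The lower bound (Theorem~\ref{thm:hide}) turns on timing. A natural plan for the hider is to retreat toward the center, just ahead of a possible sweep, and then to double back at the last moment. If she always doubles back at that moment, a searcher with a slight head start intercepts her. In our strategy she doubles back at a random time, so interception requires a substantial head start. She also tends to begin near an end, so a searcher who takes such a head start often leaves her behind him. The searcher has many possible replies, including paths with any number of turns. We bound the cost of each one in terms of only two numbers.

For the upper bound (Theorem~\ref{thm:search}), the searcher mixes sweeps with two kinds of paths that start in the interior. One kind turns before reaching an end. The other touches an end and then sweeps late.

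Finally, we characterize the value exactly and show how to compute it. The hider's problem is equivalent to a concave maximization over the distributions of her position at each time (Proposition~\ref{prop:range}). The discrete version of this problem is a linear program of size polynomial in $n$ whose value is within $6/n$ of $V$ (Theorem~\ref{thm:lp}). We do not obtain a closed form for $V$, and we have not solved the program numerically.

Section~\ref{sec:model} sets up the game, and Section~\ref{sec:warm} reviews sweeping. Section~\ref{sec:range} gives the variational formula. Sections~\ref{sec:hide} and~\ref{sec:search} present the two strategies. Section~\ref{sec:lp} treats computation, and Section~\ref{sec:concl} concludes. Proofs are collected in Appendix~\ref{sec:proofs}.

\subsection{Related literature}

\citet{Zelikin} and \citet{Alpern74} solve the game on the circle. For planar regions with a small capture radius, asymptotically optimal strategies are given by \citet{Gal79} and \citet{LR}. See \citet{AG} for the general theory.

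The closest papers are \citet{AFLO08,AFLO09}, and we build on their ideas. They introduce hiders who run just ahead of a sweep and turn near the center, and searchers who start at a random interior point and then join a sweep. They also observe that the hider's paths can be taken not to cross. What is new in our lower bound is the random time of the hider's last turn, together with the reduction of all search paths to two parameters. Our upper bound combines their interior paths with late sweeps, using a starting density that has a gap around the center.

Our computational result uses two standard devices. One is to represent a function by its randomly chosen level sets, as in \citet{Lovasz}. The other is to solve a large zero-sum game through a tractable best-response problem; see \citet{HLP} for applications to search games. Here both players have exponentially many discretized paths, and the first device is what makes the second available.

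\section{Model}\label{sec:model}

\subsection{Setting}

A \emph{path} is a $1$-Lipschitz function from $[0,\infty)$ to $[-1,1]$. The searcher (he) chooses a path $S$ and the hider (she) simultaneously chooses a path $H$. In particular, each player chooses where to start.\footnote{\citet{AFLO08} show that the hider would gain nothing from a higher speed.} The searcher pays the hider the capture time
\[
 T(S,H)=\inf\{t\ge0:S(t)=H(t)\}.
\]
A mixed strategy is a Borel probability measure on paths, and we also write $T$ for the expected capture time. The game has a finite value \citep{AG,AFLO08}:
\[
 V=\sup_\mu\inf_S T(S,\mu)=\inf_\sigma\sup_H T(\sigma,H).
\]
The \emph{mirror image} of a path $S$ is $-S$. A mixed strategy is \emph{symmetric} if it is invariant under this reflection.

\subsection{Coordinates}

We describe position $x$ at time $t$ by the coordinates
\begin{equation}\label{eq:uv}
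 u=\frac{1+t+x}{2},\qquad v=\frac{1+t-x}{2},\qquad\text{so that}\qquad t=u+v-1.
\end{equation}
The speed limit says that $u$ and $v$ are both nondecreasing along every path. Moving right at full speed keeps $v$ constant, and moving left at full speed keeps $u$ constant. A path that starts at $x=1-2s$ starts at $(u,v)=(1-s,s)$. At the right end we have $u=1+v$ and $t=2v$. At the left end we have $v=1+u$ and $t=2u$.

\section{Warm-up: Sweeping only}\label{sec:warm}

The \emph{sweep} is the path $S(t)=1-t$ for $0\le t\le2$. It follows the line $u=1$, and its mirror image follows the line $v=1$. Suppose that the searcher uses each with probability $1/2$. The two paths meet at the center at time $1$, so every hider meets one of them by time $1$ and the other by time $2$. Hence $V\le3/2$.

Against this strategy, the hider can get arbitrarily close to $3/2$. She arrives just to the right of the center shortly before time $1$ and then runs to the right end. Staying at an end yields only $1$. Nevertheless, staying at an end is useful to her, because it punishes a searcher who leaves the ends for later. Our hiding strategy combines these two kinds of behavior.

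\section{Range formulation}\label{sec:range}

Let $F(t,x)$ be the probability that $H(t)\le x$. If the hider is to the searcher's left at one time and to his right at another, then they have met in between. So the probability of capture by time $t$ is at least the length of the range of values that $F$ has taken along the searcher's path. The hider can attain this bound, against all search paths at once, by following a randomly chosen level curve of $F$.

Formally, let $\mathcal F$ be the set of continuous functions $F\colon[0,\infty)\times[-1,1]\to[0,1]$ such that $F(t,-1)=0$, $F(t,1)=1$, and
\begin{equation}\label{eq:cone}
 F(t,x)\le F(t',x')\quad\text{whenever}\quad x'-x\ge|t'-t|.
\end{equation}

\begin{prop}[Range formula]\label{prop:range}
The value of the game is
\[
 V=\sup_{F\in\mathcal F}\ \inf_S\int_0^\infty\Bigl(1-\max_{t'\le t}F(t',S(t'))+\min_{t'\le t}F(t',S(t'))\Bigr)\de t .
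\]
\end{prop}

The set $\mathcal F$ is convex and the objective is concave in $F$. We return to this formula in Section~\ref{sec:lp}. For the explicit bounds, it is easier to describe the players' paths directly.

\section{Hiding with a random turning time}\label{sec:hide}

Fix a small $\e>0$ and put $c=1-\e$. For $\e<\alpha\le\beta<c$, the \emph{runner} $(\alpha,\beta)$ is the path with successive vertices
\begin{equation}\label{eq:runner}
 (u,v)=(1-\alpha,\alpha)\ \to\ (c,\alpha)\ \to\ (c,\beta)\ \to\ (1+\beta,\beta),
\end{equation}
after which she stays at the right end. In words, she starts at $1-2\alpha$ and runs right until the sweep is at distance $2\e$. This happens at time $\alpha-\e$. She retreats ahead of the sweep until time $\beta-\e$, and then she turns and runs to the right end. See Figure~\ref{fig:paths}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.9]
\foreach \sh in {0,3.2}{
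\begin{scope}[xshift=\sh cm]
\draw (-1,2.4)--(-1,0)--(1,0)--(1,2.4);
\draw[dashed,gray] (1,0)--(-1,2) (-1,0)--(1,2);
\node[below] at (-1,0) {$-1$}; \node[below] at (1,0) {$1$};
\node[left] at (-1,1) {\small $t=1$}; \node[left] at (-1,2) {\small $t=2$};
\end{scope}}
\draw[very thick,blue] (0.4,0)--(0.67,0.27)--(0.12,0.82)--(1,1.7)--(1,2.4);
\begin{scope}[xshift=3.2cm]
\draw[very thick,orange] (-0.4,0)--(0.3,0.7)--(-1,2)--(-0.6,2.4);
\draw[very thick,teal] (0.7,0)--(1,0.3)--(-1,2.3);
\end{scope}
\end{tikzpicture}
\caption{Left: a runner. Right: a feint (orange) and a late sweep (green). Time runs upward. The dashed lines are the sweep and its mirror image.}
\label{fig:paths}
\end{figure}

Let $m_0=0.078$ and $m=0.422$, so that $m_0+m=1/2$. Let $P$ and $Q$ interpolate linearly between the following values, and let both equal $m$ beyond $1$.
\[
\begin{array}{c|cccccc}
 s&0&0.06&0.18&0.82&0.94&1\\\hline
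 P(s)&0&0.1&0.278&0.422&0.422&0.422\\
 Q(s)&0&0&0&0&0.1&0.422
\end{array}
\]
For a \emph{label} $r\in(0,m)$, set $\alpha(r)=P^{-1}(r)$ and $\beta(r)=Q^{-1}(r)$. Then $\alpha(r)<0.82<\beta(r)$.

Define the symmetric strategy $\mu_\e$ as follows. Its right half puts mass $m_0$ on staying at the right end. It spreads mass $m$ over the runners $(\alpha(r),\beta(r))$ according to Lebesgue measure on labels. The labels with $\alpha(r)\le\e$ or $\beta(r)\ge c$ are \emph{exceptional}, and for these the hider stays at the right end. The left half of $\mu_\e$ is the mirror image of the right half.

\begin{thm}[Lower bound]\label{thm:hide}
There is a constant $C$ such that $T(S,\mu_\e)\ge1.40034-C\e$ for every search path $S$ and all small $\e>0$. Hence $V\ge1.40034>7/5$.
\end{thm}

To see why $\beta$ is random, consider a searcher who moves left at full speed, slightly ahead of the sweep. If every runner had $\beta$ close to $1$, he would intercept all the left runners near the center at about time $1$. The sweep itself catches them only at time $2$. An arbitrarily small head start would therefore produce a large saving. Under $\mu_\e$, this saving grows only in proportion to the head start. It is offset by the runners who start behind the searcher, which is why $P$ is steep near $0$.

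The slope of $P$ cannot be too large, however. Otherwise the searcher would start a little inside the interval, collect the runners near the end, and only then sweep. The numbers in the table balance these two replies and a third, in which the searcher crosses the center and turns back.

In the proof, we bound the cost of an arbitrary search path using only its starting point, the time at which it first visits the right end, and the order in which it visits the two ends. What remains is to minimize a few piecewise quadratic functions.

\section{Searching with feints and late sweeps}\label{sec:search}

For $w\in[0,1]$, consider two paths that start at $1-2w$ and initially move right at full speed.
\begin{itemize}
\item The \emph{feint} $w$ meets the sweep at time $w$ and follows it to the left end, arriving at time $2$. It then returns to the right end, arriving at time $4$.
\item The \emph{late sweep} $w$ continues to the right end, arriving at time $2w$. It then crosses to the left end, arriving at time $2+2w$.
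\end{itemize}
Define the symmetric strategy $\sigma$ as follows. One half puts mass $a=0.3716$ on the sweep, density $f(w)$ on feints, and density $g(w)$ on late sweeps, where
\[
\begin{array}{c|cccc}
 w&[0,0.2)&[0.2,0.4)&[0.4,0.6)&[0.6,1]\\\hline
 f(w)&0.091&0.211&0&0.11\\
 g(w)&0.12&0&0&0
\end{array}
\]
These masses sum to $1/2$. The other half of $\sigma$ is the mirror image.

\begin{thm}[Upper bound]\label{thm:search}
For every hider path $H$, we have $T(\sigma,H)\le1.42848$. Hence $V<10/7$.
\end{thm}

Paths with small $w$ catch hiders who start near an end and retreat. Feints with large $w$, and their mirror images, catch hiders who start further inside. A feint is expensive against a hider who stays at the end that it skips. For small $w$, a late sweep catches the same retreating hiders and also checks that end, at the price of a short delay. Some feints with small $w$ are still needed, since otherwise a hider near an end could retreat briefly at little risk.

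\section{Computing the value}\label{sec:lp}

Fix an integer $n\ge2$ and let $K=n^2$. A \emph{node} is a pair of integers $z=(k,x)$ with $0\le k\le K$, $|x|\le n$, and $x\equiv n+k\pmod 2$. It represents position $x/n$ at time $k/n$. Its \emph{successors} are the nodes among $(k+1,x\pm1)$.

The hider chooses a number $F(z)\in[0,1]$ for each node. We set $F(k,x)=0$ for $x\le-n$ and $F(k,x)=1$ for $x\ge n$. The analogue of \eqref{eq:cone} is
\begin{equation}\label{eq:dcone}
 F(k+1,x-1)\le F(k,x)\le F(k+1,x+1)\qquad\text{for every node with }k<K.
\end{equation}
The running maximum and minimum in Proposition~\ref{prop:range} can be handled by letting the searcher carry two \emph{marks}, $p$ and $q$, each of which is a node that he has visited. His best response is then a shortest path through the states $(z,p,q)$. This gives a linear program in the variables $W$, $F(z)$, and $J(z,p,q)$:
\begin{equation}\label{eq:lp}
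\begin{aligned}
 &\text{maximize}&&W\\
 &\text{subject to}&&\text{\eqref{eq:dcone}},\\
 &&&W\le J(z,z,z)\quad\text{if $z$ has }k=0,\\
 &&&J(z,p,q)=0\quad\text{if $z$ has }k=K,\\
 &&&J(z,p,q)\le\tfrac1n\bigl(1-F(p)+F(q)\bigr)+J(z',p',q').
\end{aligned}
\end{equation}
The last constraint is imposed for all nodes $z,p,q$, every successor $z'$ of $z$, and all $p'\in\{p,z'\}$ and $q'\in\{q,z'\}$. The program has size polynomial in $n$. Denote its value by $W_n$.

\begin{thm}[Polynomial-time approximation]\label{thm:lp}
For every $n\ge2$,
\[
 W_n-\frac1n\le V\le W_n+\frac6n .
\]
Moreover, optimal primal and dual solutions of \eqref{eq:lp} yield $O(1/n)$-optimal strategies for the hider and the searcher. Thus $V$ can be approximated within $\e$, and $\e$-optimal strategies can be found, in time polynomial in $1/\e$.
\end{thm}

The capture time is discontinuous in the two paths, so the error bound does not follow from a continuity argument. In the proof, we place the players on interlaced lattices. They can then meet only by changing order, and order is preserved by rounding.

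\section{Conclusion}\label{sec:concl}

The value of the princess and monster game on $[-1,1]$ lies strictly between $7/5$ and $10/7$, and it can be approximated to any accuracy in polynomial time. The hider does considerably better than had been estimated, because she can make the time of her last turn unpredictable. Sweeping is correspondingly closer to optimal: the best search strategy improves on it by between $4.7\%$ and $6.7\%$. Whether the value has a closed form remains open.

\appendix

\section{Main proofs}\label{sec:proofs}

\subsection{Preliminaries}

We use the following form of the non-crossing observation of \citet{AFLO08}.

\begin{lem}[Folding]\label{lem:fold}
If $\sigma$ is symmetric, then $T(\sigma,H)\le T(\sigma,|H|)$ for every path $H$.
\end{lem}

\begin{proof}
Fix $S$ and $t$. Let $I^+(H)$ indicate that $S\ge H$ at some time in $[0,t]$, and let $I^-(H)$ indicate that $S\le H$ at some time in $[0,t]$. At least one of these events occurs. By the intermediate value theorem, the indicator of $T(S,H)\le t$ is $I^+(H)+I^-(H)-1$. We have
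\[
 I^+(-|H|)=\max\{I^+(H),I^+(-H)\},\qquad I^+(|H|)\le\min\{I^+(H),I^+(-H)\}.
\]
So $I^+(|H|)+I^+(-|H|)\le I^+(H)+I^+(-H)$, and likewise for $I^-$. Integrating over $t$ gives
\[
 T(S,|H|)+T(S,-|H|)\ge T(S,H)+T(S,-H).
\]
Average over $S$ and use the symmetry of $\sigma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:range}}

Denote the right side of the formula by $V'$.

Given $F\in\mathcal F$ and $r\in(0,1)$, let $H_r(t)=\min\{x:F(t,x)\ge r\}$. By \eqref{eq:cone}, $H_r$ is $1$-Lipschitz. By continuity, $F(t,H_r(t))=r$. If $S$ meets $H_r$ by time $t$, then $r$ lies in the range of $F(\cdot,S(\cdot))$ over $[0,t]$. With $r$ uniform, the probability of capture by time $t$ is therefore at most the length of this range. Integrating over $t$ gives $V\ge V'$.

Conversely, let $H$ be a random path that guarantees at least $V-\e$. Fix $\lambda\in(0,1)$, let $\theta$ be independent and uniform on $[\lambda-1,1-\lambda]$, and put $\tilde H(t)=\theta+\lambda H(t/\lambda)$. Given $\theta$, projecting a search path onto $[\theta-\lambda,\theta+\lambda]$ does not delay capture. By rescaling, $\tilde H$ guarantees at least $\lambda(V-\e)$. The function $F(t,x)=\Pr(\tilde H(t)\le x)$ belongs to $\mathcal F$. For all $t_1,t_2\le t$,
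\begin{align*}
 \Pr\bigl(T(S,\tilde H)\le t\bigr)&\ge\Pr\bigl(\tilde H(t_1)\le S(t_1),\ \tilde H(t_2)>S(t_2)\bigr)\\
 &\ge F(t_1,S(t_1))-F(t_2,S(t_2)).
\end{align*}
Hence $V'\ge\lambda(V-\e)$. Let $\lambda\uparrow1$ and $\e\downarrow0$.

\subsection{Proof of Theorem~\ref{thm:hide}}

Define
\[
 R(s)=\int_0^m(\alpha(r)-s)^+\de r,\qquad B(s)=s\bigl(m-Q(s)\bigr)+R(s)+R(1-s).
\]
For $0\le s\le1$ and $y\ge s$, define
\begin{align*}
 L(s)&=B(s)+4\bigl(m_0+Q(s)\bigr)+2\bigl(m_0+P(1-s)\bigr),\\
 M(s,y)&=B(s)+2y\bigl(m_0+Q(s)\bigr)+(2+2y)\bigl(m_0+P(1-s)\bigr)\\
 &\qquad+\int_{P(y)}^m\bigl(\beta(r)+y-\alpha(r)\bigr)\de r .
\end{align*}
The theorem follows from the next two lemmas.

\begin{lem}[Reduction]\label{lem:reduce}
For every search path $S$, there exist $s\in[0,1]$ and $y\ge s$ such that
\[
 T(S,\mu_\e)\ge\min\{L(s),M(s,y)\}-O(\e),
\]
where the implied constant does not depend on $S$.
\end{lem}

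\begin{proof}
Let $(u(t),v(t))$ be the searcher's coordinates, and let $t_0$ be the first time at which $\max\{u,v\}\ge c$. Since $\mu_\e$ is symmetric, we may assume that $u(t_0)\ge c$. Then
\begin{equation}\label{eq:never}
 \text{the searcher is never at a point with $u<c$ and $v\ge c$.}
\end{equation}
Let $\tau_+$ and $\tau_-$ be the first times at which he visits the right and left ends. We may assume that both are finite, for otherwise $T(S,\mu_\e)=\infty$. At either end, $\max\{u,v\}\ge1$, so both times are at least $t_0$. Put
\[
 s=v(0),\qquad z=v(t_0),\qquad y=v(\tau_+).
\]
Then $s\le z\le y$. By \eqref{eq:uv}, we have $t_0\ge z-\e$, $\tau_+=2y$, and $\tau_-\ge2c$.

\medskip\noindent\emph{Capture times.}
Consider the right runner $(\alpha,\beta)$ in \eqref{eq:runner}. Her coordinate $v$ is always at least $\alpha$. There are five cases.
\begin{enumerate}[label=(\alph*)]
\item If $\beta<s$, then $T\ge\tau_+$. She has $v<s$ until she reaches the right end.
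\item If $\alpha<s\le\beta$, then $T\ge z-\e$. She cannot be caught on her first leg, and afterwards she has $u\ge c$. So $T\ge t_0$.
\item If $s\le\alpha\le z$, then $T\ge\alpha-s$. At capture, $u\ge1-s$ and $v\ge\alpha$.
\item If $z<\alpha\le y$, then $T\ge\alpha-\e$. At capture, $v\ge\alpha>z$, and hence $u\ge c$.
\item If $y<\alpha$, then $T\ge\beta+y$. At capture, $v>y$, and hence $u\ge1+y>c$. So she has made her second turn, and $v\ge\beta$.
\end{enumerate}
Now consider her mirror image, whose coordinate $u$ is always at least $\alpha$.
\begin{enumerate}[label=(\alph*),resume]
\item If $\alpha<1-s$, then $T\ge\tau_-$. Her first leg has $u=\alpha<1-s$. Her second and third legs have $u\le\beta<c$ and $v\ge c$, so \eqref{eq:never} applies.
\item If $\alpha\ge1-s$, then $T\ge\alpha+s-1$. At capture, $u\ge\alpha$ and $v\ge s$.
\end{enumerate}
Hiders with exceptional labels satisfy (a) and (f). They have total mass $O(\e)$, and each of the other bounds is at most $2$. Applying (a)--(g) to all labels therefore introduces an error of $O(\e)$.

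\medskip\noindent\emph{Eliminating $z$.}
The labels in case (b) have mass $P(s)-Q(s)$, and those in case (c) have mass $P(z)-P(s)$. We claim that
\begin{equation}\label{eq:concave}
 (z-s)\bigl(P(s)-Q(s)\bigr)\ge s\bigl(P(z)-P(s)\bigr).
\end{equation}
If $s\ge0.82$, the right side is zero. If $s<0.82$, then $Q(s)=0$, and \eqref{eq:concave} holds because $P(0)=0$ and $P$ is concave. (Its successive slopes are $5/3$, $89/60$, $0.225$, and $0$.) By \eqref{eq:concave}, the total of the bounds does not increase if we replace $z$ by $s$ in (b) and simultaneously replace $\alpha-s$ by $\alpha$ in (c). Summing, and including the hiders who stay at the ends, we get
\begin{align*}
 T(S,\mu_\e)\ge{}&B(s)+\bigl(m_0+Q(s)\bigr)\tau_++\bigl(m_0+P(1-s)\bigr)\tau_-\\
 &+\int_{P(y)}^m\bigl(\beta(r)+y-\alpha(r)\bigr)\de r-O(\e).
\end{align*}

If $\tau_-<\tau_+$, then $\tau_-\ge2-2\e$ and $\tau_+\ge4-2\e$. The integral is nonnegative, so the right side is at least $L(s)-O(\e)$. If $\tau_+<\tau_-$, then $\tau_+=2y$ and $\tau_-\ge2+2y$, so the right side is at least $M(s,y)-O(\e)$.
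\end{proof}

\begin{lem}[Evaluation]\label{lem:eval}
For $0\le s\le1$ and $y\ge s$, we have $L(s)>1.401$ and $M(s,y)\ge1.40034$.
\end{lem}

\begin{proof}
We have $R'=P-m$, and $R$ vanishes on $[0.82,1]$. Thus
\[
 R(0.18)=0.04608,\qquad R(0.06)=0.07404,\qquad R(0)=0.09636.
\]
The function $\beta$ interpolates linearly between $\beta(0)=0.82$, $\beta(0.1)=0.94$, and $\beta(m)=1$. Thus
\[
 \int_0^m\beta=0.40034,\qquad\int_{0.1}^m\beta=0.31234,\qquad\int_{0.278}^m\beta=0.14206\ldots.
\]
For $s\in[0,0.18]$, we have
\begin{equation}\label{eq:small}
 Q(s)=0,\qquad P(1-s)=m,\qquad B'(s)=P(s)\ge0.
\end{equation}

\medskip\noindent\emph{The function $L$.}
On $[0,0.18]$, \eqref{eq:small} gives $L(s)\ge L(0)=1.40836$. On $[0.18,0.82]$, with $d=0.82-s$,
\[
 L(s)=1.41612-0.116\,d+0.225\,d^2\ge1.41612-\frac{0.116^2}{0.9}>1.401.
\]
On $(0.82,0.94)$ and on $(0.94,1)$, we have $L''(s)=P'(1-s)-2Q'(s)$. This equals $\frac{89}{60}-\frac53$ on the first interval and $\frac53-\frac{161}{15}$ on the second. So $L$ is concave on each, and it suffices to note that
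\[
 L(0.82)=1.41612,\qquad L(0.94)=1.44472,\qquad L(1)=2.25236.
\]

\medskip\noindent\emph{The function $M$ for $s\le0.18$.}
For every $s$, away from the kinks of $P$,
\begin{equation}\label{eq:My}
 \partial_yM(s,y)=4m_0+2Q(s)+2P(1-s)+m-P(y)-P'(y)\,\beta(P(y)).
\end{equation}
For $y>0.18$, this is at least $0.312-0.225>0$. On $(0,0.06)$ and on $(0.06,0.18)$, it is decreasing in $y$. So $M(0,\cdot)$ attains its minimum at one of the points $0$, $0.06$, $0.18$. We have
\[
 M(0,y)=1+R(0)+1.156\,y-R(y)+\int_{P(y)}^m\beta ,
\]
which gives
\[
 M(0,0)=1.40034,\qquad M(0,0.06)=1.40402,\qquad M(0,0.18)=1.40042\ldots.
\]
By \eqref{eq:small}, $M(s,y)\ge M(0,y)\ge1.40034$ for all $s\le0.18$.

\medskip\noindent\emph{The function $M$ for $s\ge0.18$.}
By \eqref{eq:My}, $M(s,y)\ge D(s)$, where
\[
 D(s)=M(s,s)=s\bigl(0.578+Q(s)\bigr)+R(1-s)+(2+2s)\bigl(m_0+P(1-s)\bigr)+\int_{P(s)}^m\beta.
\]
On $(0.18,0.82)$ and on $(0.82,0.94)$, we have $D''(s)\le2Q'(s)-3P'(1-s)<0$. The values at the endpoints are
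\[
 D(0.18)=1.4261\ldots,\qquad D(0.82)=1.81588,\qquad D(0.94)=1.402.
\]
On $[0.94,1]$, with $d=1-s$,
\[
 D(s)=1.40836-0.278\,d+\tfrac{43}{15}\,d^2\ge1.40836-\tfrac{15}{172}\,(0.278)^2>1.401.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:search}}

By Lemma~\ref{lem:fold}, we may assume that $H\ge0$. In this proof, $(u(t),v(t))$ denotes the hider's coordinates. Let $s=v(0)$, so $s\le1/2$. Let $y$ be the first time at which $u=1$. Since $H\ge0$, we have $y\le1$. By \eqref{eq:uv}, $v(y)=y$, and hence $s\le y$. For $w\in[s,y]$, let $t_w$ be the first time at which $v=w$. For $w\in[1-s,1]$, let $t'_w$ be the first time at which $u=w$. Write $\rho=f+g$.

\paragraph{Capture times}
The sweep meets $H$ at time $y$, and its mirror image meets $H$ by time $2$. We claim that $T(\sigma,H)$ is at most the value obtained from these two bounds and the following bounds for the other paths.
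\[
\begin{array}{l|ccc|cc}
 &\multicolumn{3}{c|}{\text{starting rightward}}&\multicolumn{2}{c}{\text{mirror image}}\\
 &w<s&s\le w\le y&w>y&w<1-s&w\ge1-s\\\hline
 \text{feint}&y&t_w&4&2&t'_w\\
 \text{late sweep}&1+w&t_w&2w&2+2w&t'_w
\end{array}
\]
At times $t_w$ and $t'_w$, the hider has $u,v\le1$ and lies on the first leg of the path in question. A feint with $w<s$ has joined the sweep by time $y$. The entries $4$ and $2+2w$ are times by which the path has visited both ends. A late sweep with $w>y$ is to the left of the hider at time $y$ and reaches the right end at time $2w$. A mirrored feint with $w<1-s$ starts to her left and reaches the right end at time $2$.

It remains to justify the entry $1+w$. Here $w<s$, so the late sweep starts to the hider's right, and only $w\le0.2$ matters. At time $1+w$, this path and the mirrored sweep are both at position $w$. If the hider does not meet the mirrored sweep before time $1.2$, then $H(1+w)\ge w$, and the entry is a valid bound. Otherwise, our bound for the mirrored sweep overstates the expectation by at least $0.8a>0.29$. The entry $1+w$ understates it by at most $\int(1+w)g(w)\de w<0.03$. In both cases the claim holds.

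Summing the bounds and using $\int2wg(w)\de w=0.0048$, we get
\begin{equation}\label{eq:sum}
\begin{aligned}
 T(\sigma,H)\le{}&1.0048-2\int_{1-s}^1\rho+\Bigl(a+\int_0^sf\Bigr)y+\int_0^s(1+w)g(w)\de w\\
 &+\int_y^1\bigl(4f(w)+2wg(w)\bigr)\de w+I,
\end{aligned}
\end{equation}
where
\[
 I=\int_s^yt_w\,\rho(w)\de w+\int_{1-s}^1t'_w\,\rho(w)\de w.
\]

\paragraph{Bounding $I$}
Define
\[
 \bar I(s,y,\theta)=0.055\,y^2+\int_s^y(w-\theta)\bigl(\rho(w)-0.11\bigr)\de w.
\]
First suppose $s\le0.4$. Then $\rho=0.11$ on $[1-s,1]$. Moreover,
\[
 \int_s^yt_w\de w+\int_{1-s}^1t'_w\de w=\int_0^yt\de(u+v)=\frac{y^2}2.
\]
So $I=0.055\,y^2+\int_s^yt_w(\rho(w)-0.11)\de w$. Write $t_w=w-\theta(w)$. By \eqref{eq:uv}, $\theta(w)=1-u(t_w)$, which is nonincreasing and lies in $[0,s]$. The function $\rho-0.11$ is positive below $0.4$ and nonpositive above. So replacing $\theta(w)$ by the constant $\theta(\min\{y,0.4\})$ weakly increases the integral. Since $\bar I$ is affine in $\theta$, we conclude that $I\le\bar I(s,y,\theta)$ for some $\theta\in\{0,s\}$.

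Next suppose $0.4<s\le0.5$. Then
\[
 I=0.11\int_0^yt\de\bigl[(u-0.6)^++(v-0.6)^+\bigr].
\]
The integrator increases at rate at most $1$, and its total increase is $\ell=0.4+(y-0.6)^+$. Hence $I\le0.055\,(y^2-(y-\ell)^2)=\bar I(0.4,y,0.4)$. The other terms in \eqref{eq:sum} are the same as at $s=0.4$. So this case is covered by the bound for $s=0.4$.

\paragraph{Maximizing the bound}
Let $\Phi(s,y,\theta)$ be the right side of \eqref{eq:sum} with $\bar I(s,y,\theta)$ in place of $I$. We maximize $\Phi$ over $0\le s\le0.4$, $s\le y\le1$, and $\theta\in\{0,s\}$. Put $b=a+\int_0^sf$, so that $0.3716\le b\le0.432$. We have
\[
 \partial_y\Phi=\begin{cases}
 b-0.364-0.029\,y-0.101\,\theta&\text{if }y<0.2,\\
 b-0.844+0.211\,y-0.101\,\theta&\text{if }0.2<y<0.4,\\
 b+0.11\,\theta&\text{if }0.4<y<0.6,\\
 b-0.44+0.11\,y&\text{if }0.6<y.
 \end{cases}
\]
Also,
\begin{equation}\label{eq:Phis}
 \partial_s\Phi(s,y,0)=-0.009-0.101\,s+s\,g(s)-(1-y)f(s)<0.
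\end{equation}

Suppose $y\le0.4$. Then $\Phi$ is nonincreasing in $\theta$, so \eqref{eq:Phis} gives $\Phi(s,y,\theta)\le\Phi(0,y,0)$. The latter function increases on $[0,0.2]$ and decreases on $[0.2,0.4]$. Its maximum is
\[
 \Phi(0,0.2,0)=1.0048+0.07432+0.3448+0.00422=1.42814.
\]

Suppose $y\ge0.4$. As a function of $y$, $\Phi$ is increasing on $[0.4,0.6]$ and convex on $[0.6,1]$. Its increase over $[0.6,1]$ is $0.4\,(b-0.352)>0$. So we may take $y=1$. If $\theta=0$, then \eqref{eq:Phis} gives
\[
 \Phi(s,1,0)\le\Phi(0,1,0)=1.0048+0.3716+0.05208=1.42848.
\]
If $\theta=s$, then integrating \eqref{eq:Phis} and adding the term in $\theta$ gives
\[
 \Phi(s,1,s)-\Phi(0,1,0)=-0.0274\,s+0.0505\,s^2+0.06\min\{s,0.2\}^2.
\]
This difference is convex on $[0,0.2]$ and on $[0.2,0.4]$. Its values at $s=0$, $0.2$, and $0.4$ are $0$, $-0.00106$, and $-0.00048$. Hence $\Phi\le1.42848$ in all cases.

\subsection{Proof of Theorem~\ref{thm:lp}}

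A \emph{walk} is a sequence of integers in $[-n,n]$, indexed by $k=0,\dots,K$, with steps $\pm1$. We extend walks to real times by linear interpolation. Consider the following finite game $\Gamma_n$. The searcher chooses a walk $X$ with $X_0\equiv n\pmod2$, and the hider chooses a walk $Y$ with $Y_0\not\equiv n\pmod2$. Thus $X_k-Y_k$ is always odd. Let $k^*(X,Y)$ be the first step at which $X_k-Y_k$ changes sign, with $k^*=K$ if there is no such step. The payoff is $k^*/n$. The walk that sweeps from $n$ to $-n$ ensures $k^*\le2n$, so the value of $\Gamma_n$ is at most $2$.

\paragraph{The program solves $\Gamma_n$}
Given a mixed strategy of the hider, the function $F(k,x)=\Pr(Y_k<x)$ satisfies \eqref{eq:dcone} and the boundary conditions. For $i,j\le k$, the probability of a sign change by step $k$ is at least
\[
 \Pr(Y_i<X_i,\ Y_j>X_j)\ge F(i,X_i)-F(j,X_j).
\]
So the expected payoff against $X$ is at most
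\begin{equation}\label{eq:drange}
 \frac1n\sum_{k=0}^{K-1}\Bigl(1-\max_{j\le k}F(j,X_j)+\min_{j\le k}F(j,X_j)\Bigr).
\end{equation}

Conversely, let $F$ be feasible. By \eqref{eq:dcone}, each $F(k,\cdot)$ is nondecreasing. For $r\in(0,1)$, let $Y^r_k$ be the unique integer $y\not\equiv n+k\pmod 2$ with $F(k,y-1)<r\le F(k,y+1)$. Then $|y|\le n$. By \eqref{eq:dcone}, we have $F(k+1,y-2)<r\le F(k+1,y+2)$, so $Y^r$ is a walk. Moreover, $Y^r_k<X_k$ if and only if $r\le F(k,X_k)$. With $r$ uniform, the expected payoff against every $X$ therefore equals \eqref{eq:drange}. So the value of $\Gamma_n$ is the maximum over $F$ of the minimum over $X$ of \eqref{eq:drange}.

For fixed $F$, this minimum is the length of a shortest path in the acyclic graph of states $(z,p,q)$. Indeed, along a given walk, it is optimal to keep $p$ at a running maximizer of $F$ and $q$ at a running minimizer. The constraints on $J$ and $W$ in \eqref{eq:lp} are the usual linear program for this shortest path. Hence $\Gamma_n$ has value $W_n$, and an optimal $F$ gives an optimal hiding strategy.

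In an optimal dual solution, the multipliers on the constraints involving $J$ form a unit flow through the graph of states. Following this flow gives a random walk with marks. By duality, its expected length is at most $W_n$ for every feasible $F$. By \eqref{eq:drange}, it is an optimal search strategy in $\Gamma_n$.

\paragraph{Rounding}
Let $h_0,\dots,h_K$ be real numbers with $|h_{k+1}-h_k|\le1$. Prescribe a parity that alternates with $k$, and let $Z_k$ be the integer of that parity with $Z_k-1<h_k\le Z_k+1$. Then $Z_k-2<h_{k+1}\le Z_k+2$, so $Z$ has steps $\pm1$. If $|Z_k|\le n+1$ for all $k$, then replacing each value $\pm(n+1)$ by $\pm(n-1)$ yields a walk. Call this operation \emph{reflection}.

\paragraph{Upper bound}
The searcher draws $X$ from an optimal strategy in $\Gamma_n$ and follows $S(t)=X_{nt}/n$ until time $n$. He then visits the nearer end and the other end, which takes at most $3$ more units of time.

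Given a path $H$, round $h_k=nH(k/n)$ to the hider's parity and reflect, obtaining a walk $Y$. Reflection occurs only when $h_k=-n$, so $|Y_k-h_k|\le1$ for all $k$. Thus $X_k>Y_k$ implies $X_k\ge h_k$, and $X_k<Y_k$ implies $X_k\le h_k$. A sign change by step $k$ therefore forces capture by time $k/n$. Consequently,
\[
 T(S,H)\le\frac{k^*}n+3\cdot\mathbf 1\{k^*=K\}\le\frac{k^*}n\Bigl(1+\frac3n\Bigr).
\]
Taking expectations and using $W_n\le2$, we see that the searcher guarantees $W_n+6/n$.

\paragraph{Lower bound}
Fix $\lambda<1$ with $n(2-\lambda)/\lambda<n+1$. The hider draws $Y$ from an optimal strategy in $\Gamma_n$, and independently draws $\theta$ uniformly from $[\lambda-1,1-\lambda]$. She follows
\[
 H(t)=\theta+\frac\lambda n\,Y_{nt/\lambda}
\]
until time $\lambda n$, and then she stops.

Given a path $S$, put $h_k=(n/\lambda)(S(\lambda k/n)-\theta)$ for real $k\in[0,K]$. This function is $1$-Lipschitz, and $|h_k|<n+1$. Almost surely, none of $h_0,\dots,h_K$ is an integer. Round these numbers to the searcher's parity to obtain $Z$, and reflect to obtain a walk $X$. Since $|Z_k-h_k|<1$, the differences $h_k-Y_k$ and $Z_k-Y_k$ have the same sign at every integer $k$. Between consecutive integers, $h-Y$ is monotone, because $Y$ has slope $\pm1$. Hence
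\[
 T(S,H)\ge\frac\lambda n\bigl(k^*(Z,Y)-1\bigr).
\]
By parity, $|Z_0|\le n$. If $Z-Y$ first changes sign at step $k$, then the two sequences exchange positions, so $Z_k=Y_{k-1}\in[-n,n]$. Reflection alters neither of these two values, and so $k^*(X,Y)\le k^*(Z,Y)$. Since $X$ is independent of $Y$, the hider guarantees $\lambda(W_n-1/n)$. Let $\lambda\uparrow1$ to get $V\ge W_n-1/n$.

With $\lambda=1-1/(4n)$, both strategies constructed above are $O(1/n)$-optimal. Linear programs can be solved in polynomial time \citep{Khachiyan}, which completes the proof.

\end{document}
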